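\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\cT}{\mathcal T}
\newcommand{\tchi}{\widetilde\chi}

\title{A general foam inequality for the upsilon invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ballinger and Dunkerley bounded the change in the invariant $\Upsilon$ across full twists and across a restricted class of foams. We prove a single inequality for all colored foams, between arbitrary colored bipartite graphs, in negative definite cobordisms with $b_1=0$ between rational homology spheres. It rests on an Euler number for foams and on a canonical absolute grading for the Floer homology of a framed graph. The inequality is sharp for every knot in $S^3$ and every $t$, so that together with the $d$-invariant it characterizes $\Upsilon_K(t)$. Along the way we extend Chen's cabling inequality from $[0,2/p]$ to all of $[0,2]$.
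\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS17a} use knot Floer homology to attach to each knot $K\subset S^3$ a piecewise linear function $\Upsilon_K$ on $[0,2]$, additive under connected sum and constant on concordance classes. Much of its usefulness comes from the way it changes across surfaces. For oriented surfaces there is a genus bound \cite{OSS17a}, which Zemke extended to negative definite cobordisms \cite{Zem19}. At $t=1$ there is also a bound for nonorientable surfaces, involving the normal Euler number \cite{OSS17b}. Do inequalities of this kind determine $\Upsilon$?

Ballinger and Dunkerley \cite{BD26} showed that for torus knots they do, once the surfaces are allowed to be singular; for $t=1$ see also \cite{Sat24}. Working with Alishahi's extension of $\Upsilon$ to spatial graphs \cite{Ali22}, they prove a bound for full twists and a bound for certain foams, namely those that can be sliced into $\Theta$-graphs and those with a single singular circle. In \cite[\S4]{BD26} they identify what prevents a general statement. There was no Euler number for a general foam, and for graphs with more than two vertices their method confines the slopes of $\Upsilon$ to an interval without locating that interval. Moreover, as their example of $K_{3,3}$ shows, the absolute grading for such graphs depends on auxiliary choices.

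This paper removes these restrictions. We use colors that add up to $1$ at each vertex; they are half of those in \cite{Ali22,BD26}. To a framed colored graph $G$ with $2k$ vertices in a rational homology sphere, with a $\Spinc$ structure, we assign canonical numbers
$$\Upsilon(G)=\Upsilon_1(G)\ge\dots\ge\Upsilon_{2^{k-1}}(G).$$
A knot $K\subset S^3$ with framing $n$, cut into two edges colored $u$ and $1-u$, has $\Upsilon(G)=\Upsilon_K(2u)+u(1-u)n$. To a colored foam $F$ we assign a weighted Euler characteristic $\tchi(F)$ and an Euler number $e(F)$, and to a $\Spinc$ structure $\fs$ a real cohomology class $c(\fs)$. None of these refers to a Morse function.

\begin{theorem}\label{thm:main}
Let $W$ be a connected oriented cobordism between rational homology spheres $Y_0$ and $Y_1$ with $b_1(W)=b_2^+(W)=0$. Let $F\subset W$ be a foam between framed colored graphs $G_0\subset Y_0$ and $G_1\subset Y_1$. For every $\Spinc$ structure $\fs$ on $(W,F)$,
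\begin{equation}\label{eq:main}
\Upsilon(G_1,\fs)\ \ge\ \Upsilon(G_0,\fs)+\tchi(F)+e(F)+\frac{c(\fs)^2+b_2(W)}4 .
\end{equation}
If every component of the binding of $F$ joins $Y_0$ to $Y_1$, the same holds for each $\Upsilon_i$. In particular, every foam in $S^3\times I$ satisfies
$$\bigl|\Upsilon(G_1)-\Upsilon(G_0)-e(F)\bigr|\le-\tchi(F).$$
\end{theorem}

The earlier bounds are special cases. An oriented surface divided by two arcs gives Zemke's bound, and a nonorientable surface colored $\frac12$ gives the bound of \cite{OSS17b}. A single band between $\Theta$-graphs gives \cite[Theorem 1.1]{BD26}, and a concordance of $\Theta$-graphs in twice-punctured $\overline{\mathbb{CP}}{}^2$ gives their twisting inequality. Foams with tetrahedral points, or more general cone points, are treated in Corollary~\ref{cor:vertices}.

The bounds of \cite{BD26} are attained for torus knots. Ours is attained for all knots. By a \emph{chain} of foams we mean a finite sequence in which each foam begins where the previous one ends, up to splitting edges into parallel copies.

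\begin{theorem}\label{thm:sharp}
Let $K\subset S^3$ be a knot, colored by $t/2$ and $1-t/2$ with $0<t<2$. There is a chain of foams from an unknot in a rational homology sphere to $K$, for each of which \eqref{eq:main} is an equality.

Consequently, let $\phi$ be any real-valued invariant of framed colored $\Theta$-graphs with $\Spinc$ structure that is unchanged by splitting edges, satisfies \eqref{eq:main}, and equals the correction term $d(Y,\fs)$ on $0$-framed unknots in $Y$. Then $\phi=\Upsilon$ on every knot in $S^3$.
\end{theorem}

\begin{remark}
For algebraic knots the correction terms are not needed, and cobordisms from $S^3$ to $S^3$ suffice (Corollary~\ref{cor:algebraic}). We do not know whether this is so for all knots, nor whether Theorem~\ref{thm:sharp} extends from knots to all graphs.
\end{remark}

Our last result concerns knots alone. Extend $\Upsilon_K$ to $\R$ with period $2$.

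\begin{theorem}\label{thm:cable}
Let $p\ge2$ and $q=np+r$ be coprime, with $n\in\Z$ and $0<r<p$. For every knot $K\subset S^3$ and every $t\in[0,2]$, the $(p,q)$-cable of $K$ satisfies
\begin{multline*}
(n+1)\Upsilon_{T(p,p+1)}(t)-\Upsilon_{T(p,p-r)}(t)\\
\le\ \Upsilon_{K_{p,q}}(t)-\Upsilon_K(pt)\ \le\ n\Upsilon_{T(p,p+1)}(t)+\Upsilon_{T(p,r)}(t).
\end{multline*}
When $q>0$ the upper bound equals $\Upsilon_{T(p,q)}(t)$.
\end{theorem}

For $t\le2/p$ this is the inequality of Chen \cite{Che21}, who left open the range $2/p<t<2-2/p$. Tange \cite{Tan17} computed $\Upsilon$ for L-space cables, and his formula shows that the upper bound is attained when $K$ is an L-space knot and $q\ge 2g(K)p$. The proof of Theorem~\ref{thm:cable} uses only $\Theta$-graphs.

Several of our tools come from \cite{BD26}: the treatment of a band as a square face, the arrangement of four basepoints that encodes such a face, and the induction over the Farey tree in \S\ref{sec:torus}. Our Euler number extends their weighted writhe. In place of their grid computation we compare a graph with its mirror image inside one Heegaard triple. This argument, given in \S\ref{sec:mirror}, applies to any graph in any rational homology sphere.

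\section{Heegaard Floer homology of framed graphs}\label{sec:HF}

\subsection{Graphs and their Floer complexes}

Throughout, $Y$ is an oriented rational homology sphere and $\mathbb F=\Z/2$.

\begin{definition}
A \emph{colored graph} is a nonempty embedded oriented graph $G\subset Y$ in which every vertex is a source or a sink, with colors $a_e>0$ on the edges that add up to $1$ at each vertex. A \emph{framing} is (the germ along $G$ of) an oriented surface $R\subset Y$ containing $G$. To \emph{split} an edge is to replace it by parallel copies in $R$ with the same total color.
\end{definition}

An edge whose color is lowered to $0$ is erased. There are equally many sources and sinks, say $k$, and $G$ is a \emph{$\Theta$-graph} if $k=1$. We regard the coloring $\ba=\sum a_e e$ and each perfect matching $m$ as $1$-chains. By the Birkhoff--von Neumann theorem there is a \emph{decomposition} $\ba=\sum\lambda_m m$ with $\lambda_m\ge0$ and $\sum\lambda_m=1$. For a quadratic form $Q$ on cycles and a fixed matching $m_0$,
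\begin{equation}\label{eq:variance}
\sum_m\lambda_mQ(m-\ba)=\sum_{\{m,m'\}}\lambda_m\lambda_{m'}Q(m-m')=\sum_m\lambda_mQ(m-m_0)-Q(\ba-m_0).
\end{equation}
The framing gives the quadratic form $\Lambda(z)=\operatorname{lk}(z,z^+)$ on $H_1(R;\R)$, where $z^+$ is the push-off of $z$ from $R$.

A \emph{$\Spinc$ structure on $(Y,G)$} assigns $\fs_\gamma\in\Spinc(Y)$ to each integral $1$-chain $\gamma$ in $Y$ with $\partial\gamma=\partial\ba$, so that $\fs_{\gamma'}=\fs_\gamma+\PD[\gamma-\gamma']$. We often omit it from the notation.

A Heegaard diagram $(\Sigma,\bm\alpha,\bm\beta,\{z_e\})$ for $G$ has one basepoint for each edge. The components of $\Sigma\setminus\bm\alpha$ correspond to the sources and those of $\Sigma\setminus\bm\beta$ to the sinks. We take it admissible: every nonzero periodic domain that vanishes at all basepoints has a negative coefficient. The basepoints of a matching $m$ give a $k$-pointed diagram for $Y$. It is again admissible, because a periodic domain has Maslov index $2\sum_{e\in m}n_{z_e}$ for every $m$, and each edge lies in some matching. A generator $x$ thus has $\Spinc$ structures $\fs_m(x)$, which together form a $\Spinc$ structure on $(Y,G)$, and absolute gradings $\gr_m(x)$ \cite{OS06,Zem19}. We normalize these so that the top class of $\widehat{HF}(S^3)$ has degree $0$ for any number of basepoints.

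Let $C(G,\fs)$ be the tangle Floer complex of Alishahi and Eftekhary \cite{AE15} with all variables set to $1$. For each $m$ it is the $k$-pointed complex $CF^\infty(Y,\fs_m)$ with $U=1$, so its homology has dimension $2^{k-1}$ over $\mathbb F$.

\subsection{Gradings and the $\Upsilon$ invariant}

\begin{definition}
Given a decomposition of $\ba$, put
$$\gr_\ba(x)=\sum_m\lambda_m\bigl(\gr_m(x)+\Lambda(m-\ba)\bigr).$$
Let $\Upsilon_i(G,\fs)$ be the largest $r$ such that the cycles supported on generators with $\gr_\ba\ge r$ span a subspace of dimension at least $i$ in the homology of $C(G,\fs)$. Put $\Upsilon=\Upsilon_1$.
\end{definition}

Without the term $\Lambda$ this is Alishahi's construction \cite{Ali22}, indexed in the opposite order.

\begin{lemma}\label{lem:basic}
For a fixed decomposition, $\Upsilon_i$ does not depend on the diagram. Moreover:
\begin{enumerate}
\item $\Upsilon_i$ equals $\gr_\ba(x)$ for some generator $x$, and depends continuously on the gradings of the generators.
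\item $\Upsilon_i(-Y,G)=1-k-\Upsilon_{2^{k-1}+1-i}(Y,G)$, for corresponding $\Spinc$ structures.
\item Splitting an edge does not change $\Upsilon_i$.
\item Adding a distant planar $\Theta$-graph, framed by its plane, does not change $\Upsilon_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The homotopy equivalences of \cite{AE15} have polynomial coefficients and preserve each $\gr_m$. With the variables set to $1$, they therefore send a generator to a sum of generators of no smaller $\gr_\ba$. This gives invariance. Item (1) is clear.

For (2), weight each holomorphic disk by $U^{\sum a_en_{z_e}}$. This gives a $\gr_\ba$-graded complex over $\mathbb F[U^r:r\ge0]$, where $\deg U=-2$. Monomials are totally ordered by divisibility, so Gaussian elimination splits the complex into summands $x\mapsto U^ry$ and $2^{k-1}$ summands of rank one. The $\Upsilon_i$ are the degrees of the latter. Reversing the orientation of $\Sigma$ dualizes the complex, replaces $\gr_m$ by $1-k-\gr_m$, and replaces $\Lambda$ by $-\Lambda$.

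For (3), put the basepoints of the parallel edges in one region, and note that differences of parallel edges are null-homologous in $R$. For (4), make a free stabilization with all the new basepoints in one region. The complex becomes two copies of the old one, graded by $\gr_m$ and $\gr_m-1$ \cite[\S6]{OS08}, \cite[\S6]{Zem15}, and the new cycles contribute nothing to $\Lambda$.
\end{proof}

The purpose of the term $\Lambda$ is the following result, proved in \S\ref{sec:mirror}.

\begin{proposition}\label{prop:canonical}
The grading $\gr_\ba$ does not depend on the decomposition. Hence, by \eqref{eq:variance}, $\gr_\ba(x)+\Lambda(\ba-m_0)$ is an affine function of $\ba$.
\end{proposition}

A $\Theta$-graph has only one decomposition. If it lies in $S^3$ and $\Upsilon_G$ denotes Alishahi's invariant, which ignores the framing, then
\begin{equation}\label{eq:theta}
\Upsilon(G)=\Upsilon_G(2\ba)+\sum_{i<j}a_ia_j\Lambda(e_i-e_j).
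\end{equation}
For a single edge in $Y$, and hence for a $0$-framed unknot, $\Upsilon=d(Y,\fs)$.

\section{Foams in four-manifolds}\label{sec:foams}

\subsection{Foams and their Euler numbers}

Let $W$ be a connected oriented cobordism from $Y_0$ to $Y_1$. Corners are rounded without comment, and isotopies may move edges around a vertex or sheets around a binding.

\begin{definition}
A \emph{foam} $F\subset W$ from $G_0$ to $G_1$ consists of a properly embedded oriented $1$-manifold $B$, the \emph{binding}, and finitely many compact connected oriented surfaces $f$, the \emph{facets}, with colors $a_f>0$, such that:
\begin{enumerate}
\item the facets are smoothly and disjointly embedded away from $B$, and $F\cap Y_i=G_i$;
\item the boundary of each facet consists of edges of $G_0\cup G_1$ and of at least one \emph{side}, that is, an arc or circle covering a component of $B$ and preserving orientation;
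\item near a point of $B$, the foam is the product of an interval with the cone on a finite subset of $S^2$, and the colors of these \emph{sheets} add up to $1$;
\item the chain $F=\sum a_ff$ has boundary $\ba_1-\ba_0+B$.
\end{enumerate}
If $n_1$ components of $B$ join $Y_0$ to $Y_1$ and there are $n_0$ others, put
$$\tchi(F)=\sum_fa_f\chi(f)-\tfrac12n_1-n_0 .$$
\end{definition}

Crossing a two-sheeted binding reverses the orientation of a surface and changes its color from $a$ to $1-a$. This is how nonorientable surfaces arise.

A \emph{$\Spinc$ structure on $(W,F)$} is the class of a pair $(S,\fs_S)$, where $S$ is an integral $2$-chain with $\partial(S-F)\subset\partial W$ and $\fs_S\in\Spinc(W)$, under the rule $\fs_{S'}=\fs_S+\PD[S-S']$. Such chains exist if, for instance, $H_1(W;\Z)=0$. A $\Spinc$ structure on $(W,F)$ restricts to one on each $(Y_i,G_i)$, and the class
$$c(\fs)=c_1(\fs_S)+2\PD[S-F]\in H^2(W;\R)$$
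does not depend on $S$.

To define the Euler number, choose a nowhere zero normal field $\nu_f$ on each facet that restricts on the edges to the positive normal of the framings $R_0$ and $R_1$. This is possible because $f$ is orientable and has a side. Unordered pairs of distinct sheets form a covering space of $B$. Along a component $C$ of this covering, thin collars in the two sheets form an immersed rectangle, annulus or M\"obius band $A_C$. Its boundary carries a normal field, given by the $\nu_f$ and the normals of the $R_i$. Let $e(A_C)\in\Z$ be the relative normal Euler number, and let $a_C,a_C'$ be the colors of the two sheets.

\begin{definition}
The \emph{Euler number} of $F$ is $e(F)=\sum_Ca_Ca'_C\,e(A_C)$.
\end{definition}

\begin{lemma}\label{lem:euler}
The Euler number is independent of the $\nu_f$ and additive under stacking. It vanishes if $F$ lies in a cooriented hypersurface that meets each $Y_i$ in $R_i$. It is unchanged when a facet is replaced by parallel copies of the same total color, pushed off perpendicularly to $\nu_f$ and meeting along $B$.
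\end{lemma}

\begin{proof}
Two choices of $\nu_f$ differ by a map $f\to S^1$ that is constant on the edges. Along a side of $f$ the other sheets have total color $1-a_f$. So $e(F)$ changes by $\pm a_f(1-a_f)$ times the degree of the map on $\partial f$, and this degree is zero. Additivity is clear. In a hypersurface, the normal field serves as every $\nu_f$ and extends over every $A_C$. For the last claim, $\nu_f$ extends over the strip formed by two copies of one sheet. All other new strips are regularly homotopic to covers of old ones, with the same total weight.
\end{proof}

\subsection{Concordances and bands}

A \emph{concordance} is a foam that is abstractly $G\times I$. For a matching $m$, write $F_m=m\times I$ and $\fs_m=\fs_{F_m}$. Since $\partial W$ consists of rational homology spheres, relative real classes have well-defined squares.

\begin{lemma}\label{lem:concordance}
For a concordance and any decomposition of its coloring,
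$$\sum_m\lambda_m\Bigl(\tfrac14c_1(\fs_m)^2+\Lambda_1(m-\ba)-\Lambda_0(m-\ba)\Bigr)=\tfrac14c(\fs)^2+e(F).$$
\end{lemma}

\begin{proof}
The chain $F_m-F_{m'}$ is an embedded union of oriented annuli. Its normal Euler number relative to the framings is
$$[F_m-F_{m'}]^2+\Lambda_1(m-m')-\Lambda_0(m-m').$$
Computed with the fields $\nu_f$, this number is also the sum of $e(A_C)$ over the binding arcs at which $m$ and $m'$ use different sheets. Multiply by $\lambda_m\lambda_{m'}$ and sum over unordered pairs. Each $C$ receives the weight $a_Ca'_C$, so \eqref{eq:variance} gives
$$e(F)=\sum_m\lambda_m\bigl([F_m-F]^2+\Lambda_1(m-\ba)-\Lambda_0(m-\ba)\bigr).$$
It remains to expand $c_1(\fs_m)=c(\fs)-2\PD[F_m-F]$, using $\sum\lambda_m[F_m-F]=0$.
\end{proof}

\begin{proposition}\label{prop:concordance}
Theorem~\ref{thm:main} holds for concordances, for every $\Upsilon_i$.
\end{proposition}

\begin{proof}
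Here $W$ is built from $1$-, $2$- and $3$-handles attached away from the graph. The handles give a chain map $\Psi$ of tangle Floer complexes with polynomial coefficients \cite{AE20}. Setting the variables in $m$ to $U$ and the others to $1$ turns it into the $k$-pointed Ozsv\'ath--Szab\'o map of $(W,\fs_m)$, which has degree $\frac14(c_1(\fs_m)^2+b_2(W))$ \cite{OS06,Zem19}. So if $y$ occurs in $\Psi(x)$, then $\gr_m(y)-\gr_m(x)$ is at least this degree, for every $m$. By Lemma~\ref{lem:concordance},
$$\gr_\ba(y)-\gr_\ba(x)\ge e(F)+\tfrac14\bigl(c(\fs)^2+b_2(W)\bigr).$$
As $\tchi(F)=0$, it suffices to know that $\Psi$ is an isomorphism on $HF^\infty$. For one basepoint this is shown in the proof of \cite[Theorem 9.6]{OS03}. For an additional basepoint $w$, the free stabilization maps form a short exact sequence
$$0\to HF^\infty(\mathbf w)\xrightarrow{S_w^+}HF^\infty(\mathbf w\cup\{w\})\xrightarrow{S_w^-}HF^\infty(\mathbf w)\to0$$
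and commute with the handle maps \cite[\S\S6, 8, 9]{Zem15}. The five lemma finishes the proof.
\end{proof}

The next proposition, also proved in \S\ref{sec:mirror}, extends the square bound of \cite[\S4]{BD26} from $\Theta$-graphs in $S^3$ to all graphs.

\begin{proposition}\label{prop:square}
Let $\Gamma\subset R$ be a framed colored graph. Suppose that a component of $R\setminus\Gamma$ is a square with four distinct edges $e_1,e_2,e_3,e_4$ in cyclic order; its corners need not be distinct. Put $v=e_1-e_2+e_3-e_4$. On the closed interval where $\ba+sv\ge0$, each $\Upsilon_i(\Gamma,\ba+sv)$ is a piecewise linear function of $s$ with slopes in $[-1,1]$.
\end{proposition}

\begin{corollary}\label{cor:band}
Let $F\subset Y\times I$ be the trace of an oriented band move between two different edges of the same color $a$. Then Theorem~\ref{thm:main} holds for $F$, for every $\Upsilon_i$.
\end{corollary}

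\begin{proof}
Proposition~\ref{prop:concordance}, applied to products, lets us choose the framings at the two ends freely. Choose one oriented surface $R$ containing $G_0$ and the band. Then $F\subset R\times I$, so $e(F)=0$, and $\tchi(F)=-a$. Draw the two old edges $e_1,e_3$ and the two new edges $e_2,e_4$ together in $R$. They bound a square, made of the band and of collars of $e_1$ and $e_3$. The graphs $G_0$ and $G_1$ are the ends of an interval of length $a$ in Proposition~\ref{prop:square}.
\end{proof}

\subsection{The general inequality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: making the binding run across.} Suppose a binding arc has both ends on one boundary component. Near one of its points, isotope the sheets into a three-dimensional slice. Remove a small ball around the point, and drill from it to the other boundary component along an arc disjoint from $F$. This leaves $W$ unchanged, adds a distant planar $\Theta$-graph to that end, and replaces the binding arc by two arcs from $Y_0$ to $Y_1$. For a binding circle, do this twice, once toward each end. The facets lose only half-disks along their sides, so $\tchi$ is unchanged. So are $e$ and $c(\fs)$, and by Lemma~\ref{lem:basic}(4) so is $\Upsilon_1$ at each end.

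We may therefore assume that $B$ consists of $2k$ arcs from $Y_0$ to $Y_1$, and we prove the inequality for every $\Upsilon_i$. Each boundary circle of each facet now contains an \emph{incoming} edge, that is, an edge of $G_0$.

\emph{Step 2: facets with one incoming edge.} Suppose such a facet $f$ has positive genus. Identify its normal bundle with $f\times\mathbb C$ so that $\nu_f=\sqrt{-1}$. Choose $g\colon f\to S^1$ that equals $1$ near $\partial f$ and is nonzero in $H^1(f;\Z/2)$, and a small function $\rho\ge0$ vanishing exactly on the sides. Replace $f$ by the connected double cover
$$\{(x,\zeta):\zeta^2=\rho(x)^2g(x)\},$$
with color $a_f/2$ and the pulled-back normal field. Near $\partial f$ this is a replacement by two parallel copies. By Lemmas~\ref{lem:basic}(3) and~\ref{lem:euler}, no term of \eqref{eq:main} changes. So we may assume that every facet with only one incoming edge is a rectangle.

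\emph{Step 3: choosing bands.} In a facet with at least two incoming edges, choose an arc joining two different ones. Unless the facet is a disk, the arc can be taken nonseparating, and we take it so. Removing a neighborhood of the arc performs a band move on the incoming edges. Either the facet stays connected, with the same number of incoming edges and smaller $b_1$, or a disk falls into two disks with fewer incoming edges. Repeating, we obtain disjoint arcs $\delta_1,\dots,\delta_n$ with ends on $G_0$. Each gives a band move between two different edges of the graph produced by the earlier ones, and after the last move only rectangles remain. Each cut raises the Euler characteristic of a facet by one, and the final rectangles have total color $k$. Hence the colors of the $\delta_j$ add up to $-\tchi(F)$.

\emph{Step 4: decomposing $W$.} Let $X$ be a regular neighborhood of $Y_0\cup\delta_1\cup\dots\cup\delta_n$. The pair $(X,F\cap X)$ is obtained from $(Y_0,G_0)\times I$ by attaching $n$ one-handles away from $G_0$ and then making the band moves, with the $j$th band running over the $j$th handle. Outside $X$ the foam is abstractly a product, so the rest of $W$ consists of $1$-, $2$- and $3$-handles attached away from the graph.

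The bands are thin neighborhoods of arcs. By general position the attaching spheres of the $1$- and $2$-handles miss them, so these handles may be attached before the band moves. Since $b_1(W)=0$, we can select as many $2$-handles as there are $1$-handles so that they cancel in rational homology. Attach all $1$-handles and the selected $2$-handles first. They form a rational homology cobordism $W_0$ from $Y_0$ to a rational homology sphere $Y$, and
$$W=W_0\cup(Y\times I)\cup W_1 .$$
Both $W_0$ and $W_1$ have $b_1=b_2^+=0$, and $F$ is a concordance in each. In $Y\times I$ it is the trace of the $n$ band moves. Apply Proposition~\ref{prop:concordance} and Corollary~\ref{cor:band} to these pieces and add. The quantities $\tchi$, $e$, $c(\fs)^2$ and $b_2$ are all additive here, so we obtain \eqref{eq:main}.

For $W=S^3\times I$, reflecting $I$ and reversing the facets exchanges the ends, preserves $\tchi$ and negates $e$. This gives the two-sided bound.
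\end{proof}

\subsection{Foams with vertices}

Now allow finitely many interior points near which $F$ is the cone on a colored graph $L\subset S^2\subset S^3$ with $2k_L$ vertices. A tetrahedral point is the case where $L$ is $K_4$, made bipartite by subdividing two opposite edges. Define $e(F)$ and $\sum a_f\chi(f)$ after removing the cones, framing each $L$ by $S^2$. Choose a perfect matching of each $L$. It pairs up the binding arcs at the cone point, and we use this pairing to count the components of $B$ in $\tchi(F)$.

\begin{corollary}\label{cor:vertices}
For such a foam, \eqref{eq:main} holds with $\tchi(F)$ replaced by $\tchi(F)-\sum_L(k_L-1)$.
\end{corollary}

\begin{proof}
Rational colorings are dense, and by Proposition~\ref{prop:canonical} all terms are continuous in the colors. So assume that the colors lie in $\frac1N\Z$, and split the facets into copies of color $1/N$. For each edge of the matching of $L$, take an arc in $S^2$ beside it. Delete its two vertices, and join the $N$ edges entering the sink to the $N$ edges leaving the source by parallel strands along the arc. The trace of this move has one binding arc. After all these moves, $L$ has become a union of disjoint oriented circles in $S^2$, which we cap off by disjoint disks in $B^3$.

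A simple closed curve in $S^2$ meets an arc algebraically at most once. Hence the $N$ strands of one bundle lie on different circles, and there are at least $N$ disks. Replace the cone by this foam. The disks are glued along $Nk_L$ edges, so $\sum a_f\chi(f)$ drops by at most $k_L-1$. The new part lies in $B^3$, so $e(F)$ is unchanged. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Torus $\Theta$-graphs and cables}\label{sec:torus}

Identify the boundary of a tubular neighborhood of a knot $K\subset S^3$ with $\R^2/\Z^2$, so that $(1,0)$ is the Seifert longitude and $(0,1)$ is the meridian. Then $\Lambda(x,y)=xy$. Let $\cT$ be a $\Z^2$-periodic triangulation of $\R^2$ with vertex set $\Z^2$, and let $P=(x,y)\in\R^2$. Take a triangle containing $P$ and join an interior point to its three vertices $P_j$. Color the segments by the barycentric coordinates $a_j$ of $P$. They project to a colored $\Theta$-graph $G_K(\cT,P)$, framed by the torus. Put
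$$\Phi_K(\cT,P)=\Upsilon(G_K(\cT,P)),\qquad\var(\cT,P)=\sum_ja_j\Lambda(P_j)-\Lambda(P).$$
The second quantity is the framing term in \eqref{eq:theta}. If $(p,q)$ is an edge of $\cT$ and $0\le u\le1$, then
\begin{equation}\label{eq:cablevalue}
\Phi_K\bigl(\cT,u(p,q)\bigr)=\Upsilon_{K_{p,q}}(2u)+u(1-u)pq .
\end{equation}

A \emph{flip} changes the diagonal of a fundamental parallelogram and of its translates. The triangulations and flips form the Farey tree. Joining the center of the parallelogram to its four corners gives a $\Theta_4$-graph with square faces. The colorings of this graph with barycenter $P$ form an interval as in Proposition~\ref{prop:square}, whose ends are the graphs before and after the flip. We call its length the \emph{cost} of the flip. Flips are the tetrahedron moves that make up the Batson foams of \cite{BD26}. Let $D(\cT,\cT';P)$ be the total cost along the geodesic from $\cT$ to $\cT'$. It satisfies the triangle inequality, is $\mathrm{SL}_2(\Z)$-invariant and does not depend on $K$. By Proposition~\ref{prop:square},
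\begin{equation}\label{eq:flip}
|\Phi_K(\cT',P)-\Phi_K(\cT,P)|\le D(\cT,\cT';P).
\end{equation}

Let $\cT_0$ have edges $(1,0)$, $(0,1)$, $(1,1)$. Put $\tau(x,y)=(x,x+y)$ and $\tau'(x,y)=(x+y,y)$, and call the images of $\cT_0$ under positive words in $\tau,\tau'$ \emph{positive}. Every pair of coprime positive integers is an edge of a positive triangulation. Write $\omega(x)=\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part.

Each triangle of $\tau^n\cT_0$ has a vertical side, and the corresponding two edges of the graph bound a meridian disk. Framing aside, the graph is therefore $K$, colored by $\{x\}$ and $1-\{x\}$, with one edge split. Since also $\Lambda(\tau P)=\Lambda(P)+x^2$, we get for all $n\in\Z$
\begin{equation}\label{eq:base}
\Phi_K(\tau^n\cT_0,\tau^nP)=\Upsilon_K(2x)+\var(\tau^n\cT_0,\tau^nP)=\Upsilon_K(2x)+\var(\cT_0,P)+n\,\omega(x).
\end{equation}

Write $\Phi$ for $\Phi_K$ when $K$ is the unknot. The next lemma restates the two tightness theorems of \cite{BD26} for $\Theta_3$-graphs. We include a proof that computes no Floer complex.

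\begin{lemma}\label{lem:torus}
If $\cT$ is positive, then for all $P=(x,y)$,
\begin{gather*}
\Phi(\cT,P)=\Phi(\cT_0,P)+D(\cT_0,\cT;P),\\
\Phi(\tau\cT,\tau P)=\Phi(\cT,P)+\omega(x),\qquad\Phi(\tau'\cT,\tau'P)=\Phi(\cT,P)+\omega(y).
\end{gather*}
\end{lemma}

\begin{proof}
The twist $\tau$ is realized by a $(-1)$-framed $2$-handle attached along a meridian pushed off the torus. The resulting concordance lies in the product of the torus with $I$, so $e=0$. On a generator of $H_2$, the classes $c(\fs)$ take all values in $2x+1+2\Z$. The best choice in \eqref{eq:main} gives
\begin{equation}\label{eq:twist}
\Phi(\tau\cT,\tau P)\ge\Phi(\cT,P)+\omega(x).
\end{equation}

The triangulation $\tau\cT_0$ is the flip of $\cT_0$ in the parallelogram spanned by $(1,1)$ and $(0,1)$. If this flip has cost $s$, it raises $\var$ by $s(\Lambda(1,2)-\Lambda(1,1)-\Lambda(0,1))=s$. By \eqref{eq:base}, the first identity therefore holds for $\tau\cT_0$. Now suppose that it holds for $\cT$. Then
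\begin{align*}
\Phi(\tau\cT,\tau P)&\ge\Phi(\cT_0,P)+\omega(x)+D(\cT_0,\cT;P)\\
&=\Phi(\tau\cT_0,\tau P)+D(\tau\cT_0,\tau\cT;\tau P)\\
&=\Phi(\cT_0,\tau P)+D(\cT_0,\tau\cT_0;\tau P)+D(\tau\cT_0,\tau\cT;\tau P)\\
&\ge\Phi(\cT_0,\tau P)+D(\cT_0,\tau\cT;\tau P)\ \ge\ \Phi(\tau\cT,\tau P),
\end{align*}
where the last step is \eqref{eq:flip}. So equality holds throughout. This gives the first identity for $\tau\cT$ and equality in \eqref{eq:twist}. The same argument applies to $\tau'$, with the two solid tori exchanged, and the lemma follows by induction on the length of the word.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cable}]
Let $\cT$ be positive with $(p,r)$ as an edge, and put $u=t/2$ and $P=u(p,r)$. By \eqref{eq:flip}, \eqref{eq:base} and Lemma~\ref{lem:torus},
\begin{align*}
\Phi_K(\tau^n\cT,\tau^nP)&\le\Upsilon_K(pt)+\var(\cT_0,P)+n\,\omega(pu)+D(\cT_0,\cT;P)\\
&=\Upsilon_K(pt)+n\,\omega(pu)+\Phi(\cT,P).
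\end{align*}
By \eqref{eq:cablevalue} this says that
$$\Upsilon_{K_{p,q}}(t)\le\Upsilon_K(pt)+\Upsilon_{T(p,r)}(t)+n\bigl(\omega(pu)-p^2u(1-u)\bigr).$$
By Lemma~\ref{lem:torus}, the last bracket equals $\Upsilon_{T(p,j+p)}(t)-\Upsilon_{T(p,j)}(t)$ for every $j>0$ coprime to $p$; this is the recursion of \cite{FK17}. Taking $j=1$ identifies it with $\Upsilon_{T(p,p+1)}(t)$. We obtain the upper bound and its form for $q>0$. The lower bound is the upper bound for the mirror image, since $-q=(-n-1)p+(p-r)$.
\end{proof}

\begin{corollary}\label{cor:algebraic}
Let $\phi$ be an invariant of framed colored $\Theta$-graphs in $S^3$ that vanishes on a single edge, is unchanged by splitting, and satisfies \eqref{eq:main} for cobordisms from $S^3$ to $S^3$. Then $\phi=\Upsilon$ on all algebraic knots.
\end{corollary}

\begin{proof}
A flip is a band move between split edges, and a change of framing is a product concordance. So everything in this section holds for $\phi$.

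Call a framed knot $(K,\ell)$ \emph{good} if it is obtained from the $0$-framed unknot by positive full twists with linking numbers $n_j$, and if every such $\phi$ takes the value $\sum\omega(n_ju)$ on it for all colors $u,1-u$. By Lemma~\ref{lem:torus}, $(T(p,q),pq)$ is good for $p,q>0$. Let $\phi_{p,q}$ denote its value.

Suppose that $(K,\ell)$ is good and $q>p\ell$. The same twists, now with linking numbers $pn_j$, carry $T(p,q-p\ell)$ to $K_{p,q}$, preserving the torus framings. As in \eqref{eq:twist},
$$\phi(K_{p,q},pq)\ge\phi_{p,q-p\ell}+\sum\omega(n_jpu).$$
The upper bound of Theorem~\ref{thm:cable} reads
$$\phi(K_{p,q},pq)\le\sum\omega(n_jpu)-\ell\,\omega(pu)+\phi_{p,q}.$$
By Lemma~\ref{lem:torus} the two bounds agree, so $(K_{p,q},pq)$ is good. Algebraic knots are iterated cables of a positive torus knot with $q_{i+1}>p_{i+1}p_iq_i$, so they are all good.
\end{proof}

\section{Sharpness for arbitrary knots}\label{sec:sharp}

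Fix $u=t/2\in(0,1)$ and put $\ell(i,j)=(1-u)i+uj$. Call a cycle in $CFK^\infty(J)$ \emph{generating} if it generates $H_0$. The number $-\frac12\Upsilon_J(t)$ is the least $r$ such that a generating cycle is supported in the half-plane $\ell\le r$ \cite{Liv17}. The number $V_s(J)$ is the least $v$ such that one is supported in the quadrant $i\le v$, $j\le v+s$. (Invariants of general regions are studied in \cite{Alf19}.) We turn the first region into the second by adding a torus knot whose staircase follows the edge of the half-plane for a long time.

For a semigroup $\langle p,q\rangle$, let $H(n)$ be the number of its elements less than $n$.

\begin{lemma}\label{lem:sturmian}
For every $M>0$ there are coprime $p,q\ge2$ such that $h(n)=H(n)-un$ attains its minimum over $\Z$ at some $n_0$, with $h(n)<h(n_0)+1$ whenever $|n-n_0|\le M$.
\end{lemma}

\begin{proof}
Choose $\theta=b/p\in(0,1)$ in lowest terms with $0\le\varepsilon:=u-\theta<1/p^2$. If $u$ is rational take $\theta=u$, and otherwise take a continued fraction convergent with $p$ large. Then choose $q$ very large with $bq\equiv1\pmod p$.

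An integer $n$ lies in $\langle p,q\rangle$ exactly when $n\ge lq$, where $l\in[0,p)$ and $l\equiv nb \pmod p$. For $(b-1)q\le n<bq$ this means $\{n\theta\}<\theta$, that is, $\lfloor n\theta\rfloor-\lfloor(n-1)\theta\rfloor=1$. Hence on the window $(b-1)q\le n\le bq$,
$$h(n)=\text{const}-\{(n-1)\theta\}-\varepsilon n .$$
For all $n$ we have
$$h(n+p)-h(n)=\#\{l\in[0,p):lq<n+p\}-pu .$$
As $b\le pu<b+1$, this is nonpositive for $n+p\le bq$ and positive otherwise. So $h$ attains its minimum on $(bq-p,bq]$. On that interval $\{(n-1)\theta\}$ takes each value $0,\frac1p,\dots,\frac{p-1}p$ once, while $\varepsilon n$ varies by less than $\frac1p$. The minimum is thus at $n_1=bq-r$, where $0<r<p$ and $rb\equiv1\pmod p$. Throughout the window,
$$h(n)-h(n_1)\le1-\tfrac1p+\varepsilon|n-n_1| .$$

If $u$ is rational, then $h$ has period $p$ on the window, and we take $n_0\equiv n_1\pmod p$ near its middle. If $u$ is irrational, note that $ru$ is within $2/p$ of an integer. So for large $p$ we have $r>M$ as well as $\varepsilon M<1/p$, and $n_0=n_1$ works.
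\end{proof}

\begin{proposition}\label{prop:Vs}
For every knot $K\subset S^3$ there are a positive torus knot $T$ and an integer $s$ with
$$\Upsilon_{K\#T}(t)=-2V_s(K\#T)-ts .$$
\end{proposition}

\begin{proof}
The inequality $\ge$ always holds, since a quadrant lies in the half-plane through its corner. Let $C=CFK^\infty(K)$, and let $\xi$ be a generating cycle on whose support $\ell\le-\frac12\Upsilon_K(t)$, with equality at a point $Z_K$. Let $M$ bound the variation of $j-i$ on this support. Take $T=T(p,q)$, of genus $g$, from Lemma~\ref{lem:sturmian}.

By \cite{OS05}, $CFK^\infty(T)\simeq E\otimes\mathbb F[U^{\pm1}]$ for a staircase $E$. Thus $E$ is the cellular chain complex of a path. Its vertices lie at points with $i$ increasing and $j$ decreasing, and each edge lies at the coordinatewise maximum of its ends. For $Z\in\Z^2$, the part $E_{\le Z}$ is therefore zero or the complex of a subpath. Let $\Omega$ be the set of $Z$ for which it is nonzero. Since $V_s(T)=H(g-s)$ \cite{BL14}, the minimum of $\ell$ on $\Omega\cap\{j-i=s\}$ is $h(g-s)+ug$. Let $Z_T\in\Omega$ attain this minimum on the diagonal $j-i=g-n_0$. Then $\ell(Z_T)=-\frac12\Upsilon_T(t)$. By Lemma~\ref{lem:sturmian}, every lattice point with $\ell\ge\ell(Z_T)$ and $|j-i-(g-n_0)|\le M$ belongs to $\Omega$.

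Put $Z=Z_K+Z_T$. By the last sentence, $\xi$ is supported in $Z-\Omega$. We have $CFK^\infty(K\#T)\simeq C\otimes_{\mathbb F}E$ \cite{OS04b}, and
$$(C\otimes E)_{\le Z}=\bigoplus_x x\otimes E_{\le Z-Z_x},$$
where $x$ runs over the $\mathbb F$-basis of $C$ and $Z_x$ is its position. The augmentation $E\to\mathbb F$ maps this complex onto the subcomplex of $C$ supported in $Z-\Omega$. Filtering by the degree of $x$ shows that this map is a quasi-isomorphism, and likewise for $C\otimes E\to C$. So $\xi$ lifts in homology to a generating cycle in $(C\otimes E)_{\le Z}$. Writing $Z=(v,v+s)$, we get $V_s(K\#T)\le v$, and hence
$$-2V_s(K\#T)-ts\ge-2\ell(Z)=\Upsilon_K(t)+\Upsilon_T(t)=\Upsilon_{K\#T}(t).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $T=T(p,q)$ and $s$ from Proposition~\ref{prop:Vs}. Put $J=K\#T$ and $Y=S^3_N(J)$ with $N$ large. The reversed trace of the surgery is a negative definite cobordism $W$ from $Y$ to $S^3$. Puncturing the core of the handle gives an annulus $A$ from an unknot in $Y$ to $J$, with $[A]^2=-N$. Give both knots the $0$-framing, and divide $A$ into rectangles, $A=f_1-f_0$, colored $u$ and $1-u$. This concordance has $\tchi=0$ and $e=-u(1-u)N$.

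Choose $\fs$ with $\langle c_1(\fs_{f_0}),[A]\rangle=2s-N$. Then $c(\fs)^2=-(N-2s-2uN)^2/N$, and the large surgery formula \cite{OS04b,NW15} gives
$$d(Y,\fs)=\frac{(N-2s)^2-N}{4N}-2V_s(J).$$
The right side of \eqref{eq:main} is therefore
$$-2V_s(J)+\frac{(N-2s)^2-(N-2s-2uN)^2}{4N}-u(1-u)N=-2V_s(J)-ts=\Upsilon_J(t).$$
So \eqref{eq:main} is an equality for this foam. It is also an equality for any product concordance that changes a framing.

It remains to pass from $K\#T$ to $K$. Put $P=u(p,q)$. By Lemma~\ref{lem:torus} there are flips on the standard torus that take $T$ to the unknotted graph given by $(\cT_0,P)$ and lower $\Upsilon$ by exactly their total cost $D$. We realize them by band moves without ever merging edges. For each flip, band together in pairs the parallel strands on two opposite sides of the square, starting with the innermost and splitting strands so that the colors match. This takes finitely many bands, of total color $D$.

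The bands can be kept outside a small disk around the source. In that disk, the strands descended from the edge colored $u$ remain a parallel bundle. Tie $K$ into this bundle with framing $0$, in every graph of the sequence. The band moves persist, still with $e=0$, and $\Lambda$ is unchanged. The first graph becomes $K\#T$. The last becomes, up to framing, $K$ with split edges. In both cases $\Upsilon$ increases by $\Upsilon_K(t)$, so it still drops by $D$ along the sequence. Hence \eqref{eq:main} is an equality for every band. This completes the chain.

For $\phi$ as in the statement, the chain gives $\phi(K)\ge\Upsilon(K)$. Now take the chain for the mirror image of $K$ and read it backwards, reversing the facets and conjugating the $\Spinc$ structures. It runs from $K$ to an unknot in some $-Y'$, with the same values of $\tchi$, $e$, $c(\fs)^2$ and $b_2$. Since $d$ and $\Upsilon_K$ change sign under reversal of orientation, it gives $\phi(K)\le\Upsilon(K)$.
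\end{proof}

\section{Gradings and mirror images}\label{sec:mirror}

We now prove Propositions~\ref{prop:canonical} and~\ref{prop:square}. Of the preceding results we use only Lemmas~\ref{lem:basic}, \ref{lem:euler} and~\ref{lem:concordance}. We may assume that $R$ is compact with no closed components.

\subsection{Surgery to the mirror image}

\begin{lemma}\label{lem:surgery}
There is a framed link $\mathbb L\subset Y\setminus R$ such that surgery on $\mathbb L$ gives $(-Y,R)$, by a diffeomorphism that is the identity on $R$, and such that any $\Spinc$ structures on the two ends extend over the trace $W$.
\end{lemma}

\begin{proof}
The surface $R$ is a union of disks and bands, so surgery links can be moved off it. Surger both $Y$ and $-Y$ to $S^3$. This gives two embeddings of the oriented surface $R$ in $S^3$. They differ by crossing changes and full twists of bands, each of which is a $\pm1$-surgery in the complement. Compose the first surgery, these moves, and the inverse of the second surgery. A $\Spinc$ structure on $\pm Y$ extends over any $2$-handle cobordism to $S^3$, so the last claim follows by cutting $W$ along $S^3$.
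\end{proof}

Take a Heegaard triple $(\Sigma,\bm\alpha,\bm\beta,\bm\gamma)$ subordinate to $\mathbb L$, whose ends are admissible diagrams for $(Y,G)$ and $(-Y,G)$. By Lemma~\ref{lem:surgery} and \cite[\S8]{OS04a}, any generators $x$ and $y$ of the two ends are joined by a homotopy class of triangles $\psi$ whose third corner is the top generator. Such a class, holomorphic or not, defines a $\Spinc$ structure $\fs$ on $(W,G\times I)$, and
$$\gr_m(y)-\gr_m(x)=2\sum_{e\in m}n_{z_e}(\psi)-\mu(\psi)+\frac{c_1(\fs_m)^2-2\chi(W)-3\sigma(W)}4$$
for each $m$ \cite[\S7]{OS06}, \cite{Zem19}. The concordance $G\times I$ lies in $R\times I$, so its Euler number vanishes. For any decomposition, Lemma~\ref{lem:concordance} then gives
\begin{equation}\label{eq:triangle}
\gr_\ba(y)-\gr_\ba(x)=2\sum_ea_en_{z_e}(\psi)-\mu(\psi)+\frac{c(\fs)^2-2\chi(W)-3\sigma(W)}4 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:canonical}]
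The right side of \eqref{eq:triangle} does not involve the decomposition. So the gradings defined by two decompositions differ by one constant $\kappa$ on all generators of both diagrams. The corresponding invariants $\Upsilon_i$ then differ by $\kappa$ for $(Y,G)$ and also for $(-Y,G)$. Lemma~\ref{lem:basic}(2) forces $\kappa=-\kappa$.
\end{proof}

\subsection{Squares}

\begin{lemma}\label{lem:local}
In the situation of Proposition~\ref{prop:square}, the triple for $\Gamma$ can be chosen so that every class $\psi$ satisfies
$$|n_1-n_2+n_3-n_4|\le1,\qquad n_j=n_{z_{e_j}}(\psi).$$
\end{lemma}

\begin{proof}
Number the edges so that $e_1,e_2$ meet at a sink corner of the square. Let $\delta_-$ be the diagonal joining the two source corners, pushed slightly below $R$. Let $\delta_+$ be the other diagonal, pushed slightly above. With $e_1,\dots,e_4$ they span a thin tetrahedron, embedded except that its corners may coincide. Let $N_-$ be a regular neighborhood of $\delta_-$ and all the sources, and $N_+$ one of $\delta_+$ and all the sinks.

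In the complement of $N_-\cup N_+$, the tetrahedron is a product $Q_0\times[-1,1]$, where $Q_0$ is a square whose corners sweep out $e_1,\dots,e_4$. View it as one thickened strand. Together with the remaining edges it forms a balanced tangle, because $\chi(\partial N_-)=2k-2=\chi(\partial N_+)$. Choose an admissible triple subordinate to $\mathbb L$ for the corresponding sutured manifold \cite{Juh16}, and cap off its boundary. The resulting surface contains $Q_0$, which misses all the curves.

A meridian of $\delta_-$ on $\partial N_-$ lifts to a curve $\alpha_0$ disjoint from $\bm\alpha$. It crosses $Q_0$ in one arc, separating $z_{e_2},z_{e_3}$ from $z_{e_1},z_{e_4}$. Likewise a meridian of $\delta_+$ gives a curve $\beta_0$ and a small translate $\gamma_0$. They cross $Q_0$ in parallel arcs separating $z_{e_1},z_{e_2}$ from $z_{e_3},z_{e_4}$. Adding these three curves gives a triple for $\Gamma$ subordinate to $\mathbb L$. Its two ends are admissible, since a periodic domain of either end that vanishes at the four corners does not involve the new curves.

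The sides of $Q_0$ from $z_{e_1}$ to $z_{e_2}$ and from $z_{e_4}$ to $z_{e_3}$ each cross $\alpha_0$ once, in the same direction, and meet no other curve. So $n_1-n_2$ and $n_4-n_3$ are the multiplicities of $\partial\psi$ at two points of $\alpha_0$. The part of $\partial\psi$ on $\alpha_0$ is an arc plus a multiple of $\alpha_0$, so these multiplicities differ by at most $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:square}]
Use the triple of Lemma~\ref{lem:local}. The cycle $v$ bounds in $R$, so $\Lambda(\ba+sv-m_0)$ does not depend on $s$. By Proposition~\ref{prop:canonical}, the grading $\gr_{\ba+sv}(x)$ of a generator of either end is affine in $s$. Call its slope $\eta(x)$. The chain $v\times I$ is null-homologous relative to $\partial W$, so for a fixed $\psi$ the class $c(\fs)$ does not depend on $s$ either. Differentiating \eqref{eq:triangle} gives
$$|\eta(y)-\eta(x)|=2|n_1-n_2+n_3-n_4|\le2$$
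for all generators $x$ of $(Y,\Gamma)$ and $y$ of $(-Y,\Gamma)$.

By Lemma~\ref{lem:basic}(1), $\Upsilon_i(\Gamma,\ba+sv)$ is continuous and piecewise linear, and at a generic $s$ its slope is some $\eta(x)$. By Lemma~\ref{lem:basic}(1) and (2), the negative of this slope is some $\eta(y)$. Hence $2|\eta(x)|\le2$.
\end{proof}

\end{document}
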